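\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{probl}{Problem}

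\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{The injectivity radius of Ramanujan complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007 Lubotzky and Meshulam proved that the Ramanujan complexes $X$ attached to $PGL_d(\bF_q((u)))$ have injectivity radius at least about $\frac{1}{2d^3}\log_q\abs{X}$. Counting vertices gives an upper bound of about $\frac{4}{d^2}\log_q\abs{X}$. We show that the upper bound has the correct order of magnitude for all of these complexes. For every $q$ and $d$ we also compute the systole of an infinite family of them up to an additive constant, in every invariant Finsler metric. In the graph metric, the girth constant $4/3$ of the classical Ramanujan graphs becomes $d^2/(d^2-1)$. In the $\ell^1$ metric, the systole is asymptotic to $d/(d+1)$ times the counting bound.
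\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $d\geq 2$ and let $\cB$ be the Bruhat--Tits building of $PGL_d(F)$, where $F=\bF_q((u))$. Suppose that a subgroup $\Delta\subset PGL_d(F)$ acts freely on the vertices of $\cB$ with finitely many orbits. Put $X=\Delta\backslash\cB$ and write $\abs{X}$ for the number of its vertices. The \emph{systole} of $X$ is
\[
\sys(X)=\min\bigl\{\dist(x,\ga x) : x \text{ a vertex of }\cB,\ 1\neq\ga\in\Delta\bigr\},
\]
where distances are measured in the $1$-skeleton. The \emph{injectivity radius} $r(X)=\lfloor(\sys(X)-1)/2\rfloor$ is the largest $r$ such that $\cB\to X$ is injective on the vertices of each ball of radius $r$. Such a ball has at least $q^{\de r}$ vertices, where $\de=\lfloor d^2/4\rfloor$. Therefore
\begin{equation}\label{e:moore}
r(X)\leq\frac{1}{\de}\log_q\abs{X}.
\end{equation}
When $d=2$, the systole is the girth of a $(q+1)$-regular graph, and \eqref{e:moore} is essentially the Moore bound.

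\medbreak

In \cite{LSV1,LSV2} Lubotzky, Samuels and Vishne constructed a family of such quotients with optimal spectral properties, the Ramanujan complexes $X_f$. They are indexed by polynomials $f$ and come from congruence subgroups of a lattice found by Cartwright and Steger \cite{CS}. Lubotzky and Meshulam \cite{LM} proved that $r(X_f)\geq c_d\log_q\abs{X_f}-O(1)$, with a constant $c_d$ asymptotic to $1/(2d^3)$. This estimate supplies the ``high girth'' half of the construction of complexes with high girth and high chromatic number in \cite{EGL}. It differs from \eqref{e:moore} by a factor of about $8d$, and three problems present themselves.

\begin{probl}\label{prob:order}
Find the order of magnitude, as a function of $d$, of the ratio $r(X)/\log_q\abs{X}$ for large Ramanujan complexes and for the best possible quotients of $\cB$.
\end{probl}

\begin{probl}\label{prob:exact}
Find an asymptotic formula for the systoles of Ramanujan complexes.
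\end{probl}

\begin{probl}\label{prob:moore}
Decide whether the counting bound is asymptotically attained.
\end{probl}

We solve Problem \ref{prob:order}: the order of magnitude is $d^{-2}$ in both cases. More precisely, every $X_f$ satisfies
\[
r(X_f)\geq\frac{1}{d^2-1}\log_q\abs{X_f}-1 .
\]
As for Problem \ref{prob:exact}, we prove that
\[
2\deg f\leq\sys(X_f)\leq\frac{d^2}{\de}\deg f+4
\]
for all $f$. For every $q$ and $d$ the upper bound is attained, up to an additive constant, along an explicit infinite family. In that family
\begin{equation}\label{e:main}
\sys(X_f)=\frac{d^2}{d^2-1}\cdot\log_{q^\de}\abs{X_f}+O(1).
\end{equation}
When $d$ is even and $q$ is odd, the lower bound is attained up to $1$ along another family, so the answer does depend on the arithmetic of $f$.

\medbreak

We do not solve Problem \ref{prob:moore}, which is a well known open question already for $d=2$. Formula \eqref{e:main} gives a little more than half of the counting bound. However, our method works in all invariant Finsler metrics on $\cB$, and in the $\ell^1$ metric the same complexes reach the fraction $d/(d+1)$ of the corresponding bound.

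\medbreak

For $d=2$ the constant in \eqref{e:main} is $4/3$. This is the girth constant of the bipartite graphs of Margulis \cite{Mar}, of Lubotzky, Phillips and Sarnak \cite{LPS}, and of Morgenstern \cite{Mor}. Biggs and Boshier \cite{BB} showed that it is exact for the graphs of \cite{LPS}. Graphs with larger girth constants were obtained recently in \cite{G1,G2}. The source of the number $4/3$, both there in \cite{LPS} and in the work of Buser and Sarnak on surfaces \cite{BS}, is that an element of $SL_2$ congruent to $1$ modulo $f$ has trace congruent to $2$ modulo $f^2$. Trace estimates were applied to locally symmetric spaces of higher rank by Lapan, Linowitz and Meyer \cite{LLM}.

\medbreak

We read the trace congruence as a statement about $\det(g-1)$. In degree $d$ this determinant is divisible by $f^d$, and it cannot vanish because $g$ lies in a division algebra. For elements that are only congruent to a scalar, we use a discriminant instead. The short elements that match these bounds are roots of the polynomials $(Z-1)^d+cZ^a$.

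\subsection*{Organization} Section \ref{s:notation} fixes notation. Section \ref{s:principles} collects the facts that relate displacements in $\cB$ to eigenvalues. In Section \ref{s:lattice} we describe the Cartwright--Steger lattice by twisted polynomials and state three propositions on the eigenvalues of its congruence elements. The main results, Theorems \ref{t:all-levels} and \ref{t:exact}, are in Section \ref{s:results} together with examples. The longer proofs are given in Section \ref{s:proofs}.

\section{Notation}\label{s:notation}

Throughout, $q$ is a power of a prime $p$, $d\geq 2$ is an integer and $\de=\lfloor d^2/4\rfloor$. We put $A=\bF_q[T]$, $k=\bF_q(T)$ and $u=1-T$. The completion of $k$ at $u$ is $F=\bF_q((u))$, with ring of integers $\cO$.

\subsection{Valuations} A place of $k$ is identified with its normalized valuation $v$. For each $v$ we choose an extension to an algebraic closure $\bar k$. The places $T=0$, $T=1$ and $T=\infty$ are written $v_0$, $v_u$ and $v_\infty$. The product formula
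\begin{equation}\label{e:product}
\sum_v\deg(v)\,v(z)=0
\end{equation}
holds for $z\in k^\times$. Hence it holds for every $z\in\bar k^\times$ that is fixed by all $k$-automorphisms of $\bar k$, since a power of such a $z$ lies in $k$.

\subsection{Relative position}\label{ss:position} Let $V\subset\bR^d$ be the space of vectors with coordinate sum $0$. The vertices of $\cB$ are the homothety classes of $\cO$-lattices in $F^d$. Given vertices $x=[L]$ and $y=[L']$, there are a basis $(e_i)$ of $L$ and integers $\la_1\geq\dots\geq\la_d$ such that $(u^{\la_i}e_i)$ is a basis of $L'$. Subtracting the mean from $(\la_i)$ gives a vector $\mu(x,y)\in V$ that depends only on $x$ and $y$.

\medbreak

For $g\in PGL_d(F)$, list the valuations of the eigenvalues of a representative of $g$ in decreasing order and subtract their mean. The result is denoted by $\nu(g)\in V$.

\subsection{Norms}\label{ss:norms} A norm $\norm{\cdot}$ on $V$ is called \emph{symmetric} if it is invariant under permutations of the coordinates. For $X=\Delta\backslash\cB$ as in the introduction, $\sys_{\norm{\cdot}}(X)$ denotes the minimum of $\norm{\mu(x,\ga x)}$ over all vertices $x$ and all $1\neq\ga\in\Delta$. The main examples are
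\[
\norm{\mu}_{gr}=\max_i\mu_i-\min_i\mu_i,\qquad \norm{\mu}_1=\sum_i\abs{\mu_i},\qquad \rho(\mu)=\sum_{i<j}\abs{\mu_i-\mu_j}.
\]
We have $\dist(x,y)=\norm{\mu(x,y)}_{gr}$, so the first norm gives $\sys(X)$.

\medbreak

For $1\leq a\leq d-1$ put
\[
\om_a=\Bigl(\underbrace{\tfrac1a,\dots,\tfrac1a}_{a},\ \underbrace{-\tfrac1{d-a},\dots,-\tfrac1{d-a}}_{d-a}\Bigr)\in V.
\]
We attach two numbers to a symmetric norm:
\begin{equation}\label{e:w-h}
w=\min_{1\leq a\leq d-1}\norm{\om_a},\qquad h=\max_{\norm{\mu}\leq 1}\rho(\mu).
\end{equation}

\section{General principles}\label{s:principles}

The lemmas in this section are local and elementary. We fix a symmetric norm $\norm{\cdot}$, with $w$ and $h$ as in \eqref{e:w-h}.

\subsection{Lower bounds for displacements}

\begin{lem}\label{l:convexity}
Let $x,y,z$ be vertices of $\cB$, let $g\in PGL_d(F)$ and let $\mu\in V$. Then
\begin{enumerate}[$($a$)$]
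\item $\norm{\mu(y,z)}\leq\norm{\mu(x,y)}+\norm{\mu(x,z)}$;
\item $\norm{\mu(x,gx)}\geq\norm{\nu(g)}$;
\item $\norm{\mu}\geq\frac12 w\norm{\mu}_1$.
\end{enumerate}
\end{lem}

See \S\ref{ss:proof-convexity} for the proof. We will also use the inequality
\begin{equation}\label{e:spread}
\sum_{1\leq i<j\leq e}\abs{t_i-t_j}\leq\lfloor e^2/4\rfloor\cdot\bigl(\max_i t_i-\min_i t_i\bigr)
\end{equation}
for real numbers $t_1,\dots,t_e$. It holds because a point of the real line separates at most $\lfloor e^2/4\rfloor$ of the pairs.

\subsection{Upper bounds for displacements} Lemma \ref{l:convexity}(b) is nearly sharp at a suitable vertex. This follows from the next statement, which is proved in \S\ref{ss:proof-lattice}.

\begin{lem}\label{l:lattice}
Let $\psi\in F[Z]$ be a monic polynomial all of whose roots have the same valuation $s\in\bR$. There is a lattice $L\subset F[Z]/(\psi)$ such that
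\[
u^{\lceil s\rceil}L\subset ZL\subset u^{\lfloor s\rfloor}L.
\]
\end{lem}

\subsection{The counting bound}

\begin{lem}[see \S\ref{ss:proof-counting}]\label{l:counting}
Every quotient $X=\Delta\backslash\cB$ as in the introduction satisfies \eqref{e:moore}. It also satisfies
\[
\sys_{\norm{\cdot}}(X)\leq\frac2h\log_q\abs{X}+C,
\]
where $C$ depends only on $d$ and the norm.
\end{lem}

\begin{example}\label{ex:constants}
We have $\norm{\om_a}_{gr}=d/(a(d-a))$. So for $\norm{\cdot}_{gr}$ we get $w=d/\de$. Also $h=\de$, because \eqref{e:spread} is an equality for $\om_{\lfloor d/2\rfloor}$. For $\norm{\cdot}_1$ we get $w=2$ and $h=d-1$, the maximum being attained at $(\frac12,0,\dots,0,-\frac12)$.
\end{example}

\section{The Cartwright--Steger lattice}\label{s:lattice}

\subsection{Setting}\label{ss:setting} Choose a generator $\sigma$ of $\Gal(\bF_{q^d}/\bF_q)$. Let $\La=\bF_{q^d}\{\tau\}$ be the ring of twisted polynomials, in which $\tau c=\sigma(c)\tau$ for $c\in\bF_{q^d}$. We identify its center with $A$ by setting $T=\tau^d$. For $P\in\La$ we write $P(0)$ for the constant term and $\deg P$ for the degree in $\tau$. We use the following standard facts.

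\begin{itemize}
\item All left ideals and all right ideals of $\La$ are principal.
\item $D=\La\otimes_A k$ is a central division algebra of degree $d$ over $k$. Its completions at $v_0$ and $v_\infty$ are the division algebras of twisted Laurent series in $\tau$ and in $\tau^{-1}$. At every other place, the completion of $\La$ is a matrix ring over the valuation ring.
\item The reduced characteristic polynomial of $P\in\La$ has coefficients in $A$. The reduced norm $\Nrd P$ has degree $\deg P$ in $T$, and its constant term is the norm of $P(0)$ from $\bF_{q^d}$ to $\bF_q$.
\end{itemize}

Fix an isomorphism $\La\otimes_A\cO\cong M_d(\cO)$. It embeds $D^\times/k^\times$ in $PGL_d(F)$. If $c\in\bF_{q^d}$ has norm $N(c)\in\bF_q$, then $\Nrd(1-c\tau)=1-N(c)T$.

\begin{defin}
The \emph{Cartwright--Steger lattice} $\Ga\subset D^\times/k^\times$ is generated by the elements $1-c\tau$ with $N(c)=1$. We write $\cP$ for the monoid of all $P\in\La$ such that $P(0)=1$ and $\Nrd P$ is a power of $u$. For such $P$ we have $\Nrd P=u^{\deg P}$.
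\end{defin}

\begin{lem}[see \S\ref{ss:proof-monoid}]\label{l:monoid}
The image of $\cP$ in $D^\times/k^\times$ equals $\Ga$. Two elements of $\cP$ have the same image if and only if their ratio lies in $u^{\bZ}$.
\end{lem}

\subsection{The complexes} A \emph{level} is a nonconstant monic polynomial $f\in A$ that is prime to $Tu$. Reduction modulo a level defines a homomorphism
\[
\Ga\longrightarrow(\La/f\La)^\times/(A/f)^\times\cong PGL_d(A/f).
\]
Its kernel $\Ga(f)$ consists of the images of those $P\in\cP$ for which $P\equiv\la\pmod{f\La}$ with some $\la\in A$. We put $X_f=\Ga(f)\backslash\cB$.

\begin{rem}
The $X_f$ are the Ramanujan complexes of \cite{LSV2}. The variables $z$ and $y$ of that paper are related to ours by $\tau=z^{-1}$ and $T=(1+y)^{-1}$. The Ramanujan property plays no role in our proofs.
\end{rem}

We quote two results. First, $\Ga$ acts simply transitively on the vertices of $\cB$ \cite{CS}. Hence
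\begin{equation}\label{e:size-upper}
\abs{X_f}=[\Ga:\Ga(f)]\leq\abs{PGL_d(A/f)}\leq q^{(d^2-1)\deg f}.
\end{equation}
Second, if $f$ is irreducible, then the image of $\Ga$ in $PGL_d(A/f)$ contains $PSL_d(A/f)$ \cite[Thm.~6.6]{LSV2}. In that case
\begin{equation}\label{e:size-lower}
\log_q\abs{X_f}\geq(d^2-1)\deg f-O_d(1).
\end{equation}

\subsection{Eigenvalues of congruence elements} The \emph{eigenvalues} of $P\in\cP$ are the roots $\al_1,\dots,\al_d\in\bar k$ of its reduced characteristic polynomial. The vector $\nu(P)$ is formed from the numbers $v_u(\al_i)$. At the other places the eigenvalues are controlled as follows.

\begin{lem}\label{l:eigenvalues}
Let $P\in\cP$ have degree $m$.
\begin{enumerate}[$($a$)$]
\item If $v\neq v_u$, then $v(\al_i)=\frac md\,v(u)$ for all $i$.
\item Let $f$ be a level and suppose that $P\equiv\la\pmod{f\La}$ with $\la\in A$. Then $\la^d\equiv u^m\pmod f$, and $v(\al_i-\la)\geq v(f)$ for all $i$ and all $v\neq v_\infty$.
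\end{enumerate}
\end{lem}

\begin{proof}
The product of the $\al_i$ is $u^m$. If $v\neq v_u,v_\infty$, they are integral at $v$ and their product is a unit, so each is a unit. The completion of $D$ at $v_\infty$ is a division algebra. So there the reduced characteristic polynomial is a power of an irreducible polynomial, and its roots have equal valuations. This proves (a).

For (b), write $P=\la+fQ$ with $Q\in\La$. The $(\al_i-\la)/f$ are the roots of the reduced characteristic polynomial of $Q$, which is monic with coefficients in $A$. Both assertions follow.
\end{proof}

The next three propositions carry the arithmetic content of the article. They are proved in \S\S\ref{ss:proof-norm}--\ref{ss:proof-short}.

\begin{prop}\label{p:norm}
Let $f$ be a level and let $P\in\cP$ be noncentral of degree $dj$. If $P\equiv\zeta u^j\pmod{f\La}$ for some $\zeta\in\bF_q^\times$, then $\norm{\nu(P)}_1\geq 2d\deg f$.
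\end{prop}

For $e\geq 2$ put
\[
\kappa(e)=\frac{e(e-1)}{\lfloor e^2/4\rfloor}=\begin{cases}4-4/e&\text{if $e$ is even},\\ 4-4/(e+1)&\text{if $e$ is odd}.\end{cases}
\]
This function is nondecreasing, and $\kappa(2)=2$.

\begin{prop}\label{p:discriminant}
Let $f$ be a level and let $\ell$ be the least prime factor of $d$. Every $1\neq\ga\in\Ga(f)$ satisfies $\norm{\nu(\ga)}_{gr}\geq\kappa(\ell)\deg f$.
\end{prop}

\begin{prop}\label{p:short}
Let $f$ be a level, let $1\leq a\leq d-1$ and put $M=d\deg f+2$. There are an element $1\neq\ga\in\Ga(f)$ and a vertex $x$ such that each coordinate of $\mu(x,\ga x)$ is the floor or the ceiling of the corresponding coordinate of $M\om_a$.
\end{prop}

\section{Systoles of the congruence quotients}\label{s:results}

\subsection{Arbitrary levels}

\begin{thm}\label{t:all-levels}
Let $\ell$ be the least prime factor of $d$. For every level $f$,
\[
\kappa(\ell)\deg f\leq\sys(X_f)\leq\frac{d^2}{\de}\deg f+4.
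\]
\end{thm}

The theorem is proved in \S\ref{ss:proof-theorems}. Since $r(X)\geq\frac12\sys(X)-1$, we can combine it with \eqref{e:size-upper} and \eqref{e:moore} to answer Problem \ref{prob:order}.

\begin{cor}\label{c:order}
For every level $f$,
\[
\frac{\kappa(\ell)}{2(d^2-1)}\log_q\abs{X_f}-1\ \leq\ r(X_f)\ \leq\ \frac{1}{\lfloor d^2/4\rfloor}\log_q\abs{X_f}.
\]
\end{cor}

\begin{rem}
The two coefficients differ by a factor of at most $4$. The corollary applies in particular to the non-partite complexes that are shown in \cite{EGL} to have large chromatic number.
\end{rem}

\subsection{Admissible levels} We now give conditions under which Proposition \ref{p:norm} applies to the whole group $\Ga(f)$.

\begin{defin}\label{d:admissible}
Let $f$ and $f_1$ be levels with $f_1\mid f$. The pair $(f,f_1)$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item for $m\geq 0$, the element $u^m$ is a $d$-th power in $A/f$ only when $d\mid m$;
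\item every $d$-th root of unity in $A/f_1$ lies in $\bF_q$.
\end{enumerate}
\end{defin}

\begin{lem}[see \S\ref{ss:proof-admissible}]\label{l:admissible}
\begin{enumerate}[$($a$)$]
\item Suppose that $d\mid q-1$. If $f$ is an irreducible level and $f(1)$ generates $\bF_q^\times/(\bF_q^\times)^d$, then $(f,f)$ is admissible.
\item For any $q$ and $d$ there are a level $f_0$ and an integer $s\geq1$ such that $(f_0f_1,f_1)$ is admissible for every irreducible level $f_1$ of degree prime to $s$.
\end{enumerate}
\end{lem}

\begin{thm}\label{t:exact}
Let $(f,f_1)$ be admissible. For every symmetric norm, with $w$ as in \eqref{e:w-h}, we have
\[
dw\deg f_1\leq\sys_{\norm{\cdot}}(X_f)\leq dw\deg f+C,
\]
where $C$ depends only on $d$ and the norm. In each of the two families of Lemma \ref{l:admissible},
\begin{equation}\label{e:exact}
\sys_{\norm{\cdot}}(X_f)=\frac{dw}{d^2-1}\log_q\abs{X_f}+O(1),
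\end{equation}
where the error is bounded in terms of $q$, $d$ and the norm.
\end{thm}

This is also proved in \S\ref{ss:proof-theorems}.

\subsection{Examples}

\begin{example}
For the graph metric we have $w=d/\de$, so \eqref{e:exact} becomes \eqref{e:main}. In the situation of Lemma \ref{l:admissible}(a), the two theorems give
\[
0\leq\sys(X_f)-\frac{d^2}{\de}\deg f\leq 4.
\]
For the triangle complexes in our families, where $d=3$, we obtain $r(X_f)=\frac{9}{32}\log_q\abs{X_f}+O(1)$.
\end{example}

\begin{example}
For the $\ell^1$ norm, \eqref{e:exact} reads
\[
\sys_{\norm{\cdot}_1}(X_f)=\frac{d}{d+1}\cdot\frac{2}{d-1}\log_q\abs{X_f}+O(1).
\]
By Lemma \ref{l:counting} and Example \ref{ex:constants}, no quotient $X$ of $\cB$ has $\ell^1$ systole larger than $\frac{2}{d-1}\log_q\abs{X}+O(1)$. So in this metric our families are optimal up to the factor $d/(d+1)$.
\end{example}

Some hypothesis on $f$ is needed in Theorem \ref{t:exact}. For even $d$ we have $d^2/\de=4$, while the following levels give half of that value.

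\begin{prop}[see \S\ref{ss:proof-even}]\label{p:even}
Let $d$ be even and let $q$ be odd. If $n\geq 1$ and $p\nmid 2n+1$, then $f=\sum_{i=0}^n\binom{2n+1}{2i+1}T^i$ is a level of degree $n$, and $2n\leq\sys(X_f)\leq 2n+1$.
\end{prop}

\begin{rem}
For odd $d$ we do not know whether the coefficient $\kappa(\ell)$ in Theorem \ref{t:all-levels} is optimal. If $d$ is prime, it equals $1-1/d$ times the coefficient in the upper bound.
\end{rem}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma \ref{l:convexity}}\label{ss:proof-convexity}
Write $S_j(\mu)$ for the sum of the $j$ smallest coordinates of a vector $\mu$. By the theorem of Hardy--Littlewood--P\'olya and Rado \cite[Ch.~2]{MOA}, if $\mu,\mu'\in V$ satisfy $S_j(\mu')\geq S_j(\mu)$ for all $j$, then $\mu'$ is a convex combination of permutations of $\mu$. In that case $\norm{\mu'}\leq\norm{\mu}$.

\medbreak

In the notation of \S\ref{ss:position}, $S_j(\la)$ is the largest integer $t$ for which $\bigwedge^jL'\subset u^t\bigwedge^jL$. For $j=d$ this inclusion is an equality. Composing two such inclusions and subtracting the means gives
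\[
S_j(\mu(y,z))\geq S_j(\mu(y,x))+S_j(\mu(x,z))=S_j\bigl(\mu(y,x)+\mu(x,z)\bigr).
\]
The last step uses that both vectors are decreasing. Since $\mu(y,x)$ is a permutation of $-\mu(x,y)$, we obtain (a).

\medbreak

Next take $L'=gL$. The operator $\bigwedge^jg$ maps $\bigwedge^jL$ into $u^{S_j(\la)}\bigwedge^jL$. So its eigenvalues have valuation at least $S_j(\la)$, with equality when $j=d$. Hence $S_j(\nu(g))\geq S_j(\mu(x,gx))$, which gives (b).

\medbreak

For (c) we may assume that $\mu$ is nonzero and decreasing. Let $a$ be the number of its positive coordinates, so that $1\leq a\leq d-1$. Average $\mu$ over all permutations that preserve $\{1,\dots,a\}$. The result is $\frac12\norm{\mu}_1\om_a$, and its norm is at most $\norm{\mu}$. \qed

\subsection{Proof of Lemma \ref{l:lattice}}\label{ss:proof-lattice}
Write $\psi=\sum_{i=0}^b\psi_iZ^i$ with $\psi_b=1$. Then $v_u(\psi_i)\geq(b-i)s$, with equality for $i=0$. Define a function $\theta$ on $F[Z]/(\psi)$ by
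\[
\theta\Bigl(\sum_{i<b}c_iZ^i\Bigr)=\min_i\bigl(v_u(c_i)+is\bigr).
\]
The relations $Z^b=-\sum_{i<b}\psi_iZ^i$ and $Z^{-1}=-\psi_0^{-1}\sum_{i\geq1}\psi_iZ^{i-1}$ show that $\theta(Z^b)\geq bs$ and $\theta(Z^{-1})\geq-s$. Hence $\theta(Zy)\geq\theta(y)+s$ and $\theta(Z^{-1}y)\geq\theta(y)-s$ for all $y$. It follows that $\theta(Zy)=\theta(y)+s$.

\medbreak

Take $L=\{\theta\geq0\}$. Then $ZL=\{\theta\geq s\}$, while $u^tL=\{\theta\geq t\}$ for $t\in\bZ$. \qed

\subsection{Proof of Lemma \ref{l:counting}}\label{ss:proof-counting}
Let $x=[\cO^d]$ and let $\la_1\geq\dots\geq\la_d$ be integers. The group of upper unitriangular matrices $(b_{ij})$ over $\cO$ fixes $x$. The stabilizer of the lattice $\diag(u^{\la_1},\dots,u^{\la_d})\cO^d$ in this group is defined by the conditions $v_u(b_{ij})\geq\la_i-\la_j$ for $i<j$. It has index $q^{\rho(\la)}$. So there are at least $q^{\rho(\la)}$ vertices $y$ for which $\mu(x,y)$ equals $\la$ minus its mean.

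\medbreak

Taking $\la=(r,\dots,r,0,\dots,0)$, with $\lfloor d/2\rfloor$ entries equal to $r$, gives \eqref{e:moore}.

\medbreak

For a general norm, choose a decreasing $\mu\in V$ with $\norm{\mu}=1$ and $\rho(\mu)=h$. Put $t=(\log_q\abs{X}+d^2)/h$ and $\la_i=\lfloor t\mu_i\rfloor$. Then $\rho(\la)>th-d^2=\log_q\abs{X}$. So two of the vertices $y$ above lie in the same $\Delta$-orbit. Each of them satisfies $\norm{\mu(x,y)}\leq t+O(1)$, and Lemma \ref{l:convexity}(a) finishes the proof. \qed

\subsection{Proof of Lemma \ref{l:monoid}}\label{ss:proof-monoid}
If $N(c)=1$, then $(c\tau)^d=T$. So both $1-c\tau$ and $u(1-c\tau)^{-1}=\sum_{i<d}(c\tau)^i$ belong to $\cP$. Hence the image of $\cP$ contains $\Ga$.

\medbreak

Conversely, let $P\in\cP$ have degree $m>0$. By the Cayley--Hamilton theorem, $u^m\in\La P$. So any simple quotient of the left module $\La/\La P$ is a module over $\La/u\La\cong M_d(\bF_q)$, and therefore has dimension $1$ over $\bF_{q^d}$. Since left ideals are principal, this means that $P=P'Q$ with $\deg Q=1$.

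\medbreak

As $P(0)\neq0$, we may normalize $Q$ to have the form $1-c\tau$. Its reduced norm $1-N(c)T$ divides $u^m$, so $N(c)=1$. Then $P'\in\cP$, and induction on $m$ shows that the image of $P$ lies in $\Ga$.

\medbreak

Finally, suppose that $z\in k^\times$ is the ratio of two elements of $\cP$. Then $z^d\in u^{\bZ}$, and $z$ takes the value $1$ at $T=0$. Hence $z\in u^{\bZ}$. \qed

\subsection{Proof of Proposition \ref{p:norm}}\label{ss:proof-norm}
Put $g=P/(\zeta u^j)$, with eigenvalues $\be_i=\al_i/(\zeta u^j)$. Since $g\neq1$ and $D$ is a division algebra, the element
\[
z=\Nrd(g-1)=\prod_{i=1}^d(\be_i-1)\in k
\]
is nonzero. We estimate its valuations.

\medbreak

By Lemma \ref{l:eigenvalues}(a), the $\be_i$ are units at every $v\neq v_u$, so $v(z)\geq0$ at these places. If $v$ divides $f$, then Lemma \ref{l:eigenvalues}(b) gives $v(z)\geq d\,v(f)$. Finally, the numbers $v_u(\be_i)$ have sum $0$, so they are the coordinates of $\nu(P)$. Therefore
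\[
v_u(z)\geq\sum_i\min\bigl(0,v_u(\be_i)\bigr)=-\tfrac12\norm{\nu(P)}_1.
\]
Now \eqref{e:product} gives $0\geq d\deg f-\frac12\norm{\nu(P)}_1$. \qed

\subsection{Proof of Proposition \ref{p:discriminant}}\label{ss:proof-discriminant}
Represent $\ga$ by a noncentral $P\in\cP$ with $P\equiv\la\pmod{f\La}$, where $\la\in A$. The reduced characteristic polynomial of $P$ is a power of an irreducible polynomial over $k$. So its distinct roots $\be_1,\dots,\be_e$ all have the same multiplicity, and $e$ divides $d$.

\subsubsection*{Step 1} We show that $e>1$. Otherwise $P$ is purely inseparable over $k$. Let $b\geq1$ be minimal with $P^{p^b}\in k$. By Lemma \ref{l:monoid}, $P^{p^b}=u^t$ for some $t\geq1$. If $p$ divided $t$, then $P^{p^{b-1}}=u^{t/p}$ in the field $k(P)$, contrary to the choice of $b$. So $p\nmid t$. On the other hand,
\[
u^t-\la^{p^b}=(P-\la)^{p^b}\in f^{p^b}\La\cap A=f^{p^b}A.
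\]
Differentiating with respect to $T$ shows that $f$ divides $tu^{t-1}$. This is impossible, because $f$ is nonconstant and prime to $u$. Hence $e>1$, and so $e\geq\ell$.

\subsubsection*{Step 2} Consider
\[
z=\prod_{1\leq i\neq j\leq e}(1-\be_i/\be_j).
\]
It is nonzero and fixed by all $k$-automorphisms of $\bar k$, so \eqref{e:product} applies to it. By Lemma \ref{l:eigenvalues}, we have $v(z)\geq0$ for all $v\neq v_u$, and $v(z)\geq e(e-1)v(f)$ when $v$ divides $f$. By \eqref{e:spread},
\[
v_u(z)\geq-\sum_{i<j}\abs{v_u(\be_i)-v_u(\be_j)}\geq-\lfloor e^2/4\rfloor\cdot\norm{\nu(\ga)}_{gr}.
\]
The product formula now yields $\norm{\nu(\ga)}_{gr}\geq\kappa(e)\deg f\geq\kappa(\ell)\deg f$. \qed

\subsection{Proof of Proposition \ref{p:short}}\label{ss:proof-short}
We choose a characteristic polynomial, realize it in $D$, and then conjugate the resulting element into $\Ga(f)$. Put
\[
c=\frac{Tf^d}{u^M},\qquad\chi(Z)=(Z-1)^d+cZ^a\in k[Z].
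\]
Since $0<a<d$, the polynomial $\chi$ is monic and $\chi(0)=(-1)^d$. The choice $M=d\deg f+2$ gives
\[
v_0(c)=v_\infty(c)=1,\qquad v_u(c)=-M.
\]

\subsubsection{An element of $D$} The polynomial $\chi(1+Y)=Y^d+c(1+Y)^a$ is Eisenstein at both $v_0$ and $v_\infty$. So $E=k[Z]/(\chi)$ is a field of degree $d$ over $k$. Above each of these two places it has a single place, of local degree $d$.

\medbreak

A finite extension of local fields, separable or not, multiplies the invariant of a central simple algebra by its degree. Hence all local invariants of $D\otimes_kE$ vanish. By the Albert--Brauer--Hasse--Noether theorem, $E$ splits $D$. Since $[E:k]=d$, it follows that $E$ embeds in $D$. (See \cite[\S\S28, 31, 32]{Rei} for these facts.) Let $g\in D$ be the image of $Z$. Its reduced characteristic polynomial is $\chi$, and $\Nrd g=1$.

\subsubsection{An element of $\Ga(f)$} The element $\xi=(g-1)/f$ has reduced characteristic polynomial
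\begin{equation}\label{e:xi}
Y^d+Tu^{-M}(1+fY)^a,
\end{equation}
which is monic with coefficients in $A[1/u]$. Put $\La'=\La[1/u]$ and $I=\sum_{i<d}\xi^i\La'\subset D$. Then $\xi I\subset I$.

\medbreak

Multiplying $I$ by a suitable nonzero element of $A$ turns it into a right ideal of $\La'$. Right ideals of $\La'$ are principal, because those of $\La$ are. Therefore $I=y\La'$ for some $y\in D^\times$, and $y^{-1}\xi y\in\La'$. After conjugating the embedding of $E$ by $y$, we may assume that $\xi\in\La'$.

\medbreak

Choose $j\geq0$ such that $Q=u^j\xi$ lies in $\La$. By \eqref{e:xi}, $\Nrd Q$ vanishes at $T=0$, so $Q(0)=0$. Consider
\[
P=u^jg=u^j+fQ\in\La.
\]
We have $P(0)=1$ and $\Nrd P=u^{dj}$, so $P\in\cP$. Moreover, $P$ is noncentral and $P\equiv u^j\pmod{f\La}$. Hence the image $\ga$ of $g$ in $D^\times/k^\times$ is a nontrivial element of $\Ga(f)$.

\subsubsection{The vertex} The Newton polygon of $\chi$ at $v_u$ has vertices $(0,0)$, $(a,-M)$ and $(d,0)$. So $\chi=\chi_+\chi_-$ over $F$, where $\chi_+$ has $a$ roots of valuation $M/a$ and $\chi_-$ has $d-a$ roots of valuation $-M/(d-a)$.

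\medbreak

The elements $1,g,\dots,g^{d-1}$ are linearly independent over $k$, and remain so over $F$ in $D\otimes_kF=M_d(F)$. Thus the minimal polynomial of $g$ on $F^d$ is $\chi$, and
\[
F^d\cong F[Z]/(\chi_+)\oplus F[Z]/(\chi_-),
\]
with $g$ acting as $Z$. Apply Lemma \ref{l:lattice} to both summands, and let $L$ be the direct sum of the two lattices obtained. The exponents $\la_i$ of $gL$ relative to $L$ are floors or ceilings of the corresponding coordinates of $M\om_a$. Their sum is $v_u(\det g)=0$, so they are the coordinates of $\mu(x,\ga x)$ for $x=[L]$. \qed

\subsection{Proof of Theorems \ref{t:all-levels} and \ref{t:exact}}\label{ss:proof-theorems}

\subsubsection{Arbitrary levels} The lower bound in Theorem \ref{t:all-levels} follows from Proposition \ref{p:discriminant} and Lemma \ref{l:convexity}(b). For the upper bound, apply Proposition \ref{p:short} with $a=\lfloor d/2\rfloor$. It gives
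\[
\sys(X_f)\leq\Bigl\lceil\frac Ma\Bigr\rceil+\Bigl\lceil\frac M{d-a}\Bigr\rceil,\qquad\text{where}\quad\frac Ma+\frac M{d-a}=\frac{d^2}{\de}\deg f+\frac{2d}{\de}.
\]
If $d=2$, then $2d/\de=4$ and no rounding occurs. If $d=3$, then $2d/\de=3$ and rounding adds at most $\frac12$. If $d\geq4$, then $2d/\de\leq2$ and rounding adds less than $2$. This proves Theorem \ref{t:all-levels}.

\subsubsection{Admissible levels} Let $(f,f_1)$ be admissible and let $1\neq\ga\in\Ga(f)$. Represent $\ga$ by $P\in\cP$ of degree $m$, with $P\equiv\la\pmod{f\La}$ and $\la\in A$. By Lemma \ref{l:eigenvalues}(b), $\la^d\equiv u^m\pmod f$. Condition (i) of Definition \ref{d:admissible} gives $m=dj$ for an integer $j$. Condition (ii) then gives $\la\equiv\zeta u^j\pmod{f_1}$ with $\zeta\in\bF_q^\times$.

\medbreak

So Proposition \ref{p:norm} applies at level $f_1$. By Lemma \ref{l:convexity}, every vertex $x$ satisfies
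\[
\norm{\mu(x,\ga x)}\geq\norm{\nu(\ga)}\geq\tfrac12w\norm{\nu(\ga)}_1\geq dw\deg f_1.
\]
For the upper bound, apply Proposition \ref{p:short} with an index $a$ such that $\norm{\om_a}=w$. The resulting vector differs from $(d\deg f+2)\om_a$ by less than $1$ in each coordinate. So its norm is at most $dw\deg f+C$.

\medbreak

In both families of Lemma \ref{l:admissible}, the level $f_1$ is irreducible and $\deg f-\deg f_1$ is bounded. Also $\abs{X_f}\geq\abs{X_{f_1}}$. So \eqref{e:size-upper} and \eqref{e:size-lower} give $\log_q\abs{X_f}=(d^2-1)\deg f+O(1)$, and \eqref{e:exact} follows. \qed

\subsection{Proof of Lemma \ref{l:admissible}}\label{ss:proof-admissible}
(a) The ring $A/f$ is a field, and $\bF_q$ already contains $d$ distinct $d$-th roots of unity. This gives (ii). The norm of $u$ from $A/f$ to $\bF_q$ is $f(1)$. So if $u^m$ is a $d$-th power in $A/f$, then $f(1)^m$ is a $d$-th power in $\bF_q$, and hence $d\mid m$.

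\medbreak

(b) Write $d=p^bd'$ with $p\nmid d'$. Choose $s$ such that $d'\mid q^s-1$ and $q^s>2$. Let $\eta$ be a generator of $\bF_{q^s}^\times$ and let $\pi\in A$ be the minimal polynomial of $1-\eta$. It is a level, because $\eta\neq0,1$. Put $f_0=\pi^{p^b}$.

\medbreak

Suppose that $u^m\equiv\la^d\pmod{f_0}$ with $m>0$. Reducing modulo $\pi$ shows that $\eta^m$ is a $d'$-th power in $\bF_{q^s}$, so $d'\mid m$. Write $m=p^tm'$ with $p\nmid m'$, and suppose that $t<b$. Then $\pi^{p^b}$ divides $(u^{m'}-\la^{d/p^t})^{p^t}$, so $\pi^p$ divides $u^{m'}-\la^{d/p^t}$. The exponent $d/p^t$ is divisible by $p$. Differentiating therefore shows that $\pi$ divides $m'u^{m'-1}$, which is false. Hence $d\mid m$, and (i) holds for every multiple of $f_0$.

\medbreak

If $f_1$ is irreducible of degree $n$ prime to $s$, then the $d$-th roots of unity in $A/f_1$ lie in $\bF_{q^n}\cap\bF_{q^s}=\bF_q$. This is (ii). \qed

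\subsection{Proof of Proposition \ref{p:even}}\label{ss:proof-even}
The polynomial $f$ is monic of degree $n$, with $f(0)=2n+1$ and $f(1)=2^{2n}$. So it is a level, and Theorem \ref{t:all-levels} gives $\sys(X_f)\geq2n$.

\medbreak

Put $\epsilon=\tau^{d/2}$. It is noncentral and $\epsilon^2=T$, so $\Nrd(1-\epsilon)=u^{d/2}$. Hence $P=(1-\epsilon)^{2n+1}$ lies in $\cP$. The binomial formula gives $P=\la-f\epsilon$ with $\la\in A$. So $P$ defines a nontrivial element $\ga\in\Ga(f)$.

\medbreak

Since $q$ is odd, $T=t^2$ for some $t\in1+u\cO$. The nonzero idempotents $\frac12(1\pm\epsilon/t)\in M_d(\cO)$ split $\cO^d$ into two summands. On these, $1-\epsilon$ acts by the scalars $1-t$ and $1+t$, which have valuations $1$ and $0$. Therefore $\dist(x,\ga x)=2n+1$ for $x=[\cO^d]$. \qed

\end{document}
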